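\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}
\title{Constructible isocrystals and analytic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\tube}[2]{{\mathopen]#1\mathclose[}_{#2}}
\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Le Stum's theorem that constructible isocrystals are the same thing as constructible modules with an overconvergent connection on a geometric realization.
It consists in analytic continuation along an open polydisc.
No finiteness condition is needed, so the equivalence actually holds for all isocrystals.
\end{abstract}

\tableofcontents

\section*{Introduction}
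\addcontentsline{toc}{section}{Introduction}

A holomorphic function on a connected complex manifold is determined by its Taylor expansion at one point.
This is one way to see that a horizontal map between two differential systems commutes with parallel transport.
In Pierre Berthelot's $p$-adic theory (\cite{Berthelot96}), parallel transport becomes an \emph{overconvergent stratification}, which is an isomorphism
$$
\epsilon : p_2^\dagger \mathcal F \simeq p_1^\dagger \mathcal F
$$
on the tube of the diagonal, and one may ask again whether horizontal maps commute with it.
For coherent modules, the answer is yes and this is classical: see corollary 3.4.10 of \cite{LeStum11}, or proposition 5.7 of \cite{LazdaPal14} for a variant due to Christopher Lazda and Ambrus P\'al.

In \cite{LeStum16}, Bernard Le Stum introduced \emph{constructible} isocrystals, which are only required to be coherent on each member of a locally finite covering by locally closed subvarieties.
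His main result (theorem 4.12 of the arXiv version) is that, over a field $K$ of characteristic zero, any geometric realization $V$ of an algebraic variety $X$ over a base $O$ provides an equivalence
$$
\mathrm{Isoc}^\dagger_{\mathrm{cons}}(X/O) \simeq \mathrm{MIC}^\dagger_{\mathrm{cons}}(X,V/O).
$$
This theorem has since been used by Tomoyuki Abe and Lazda (\cite{AbeLazda22}), and in Lazda's overconvergent Riemann--Hilbert correspondence (see section 2.2 of \cite{Lazda23}).

Isocrystals had been identified with overconvergent stratifications in \cite{LeStum11}, so the content of the theorem is a positive answer to the above question for constructible modules.
Le Stum starts from the coherent case and proceeds by noetherian induction.
He cuts both modules along an open subvariety and its closed complement, compares extension groups in three categories, and applies the five lemma twice.
He returns to this d\'evissage in the setting of adic spaces in lemma 5.34 of \cite{LeStum22}.

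We argue instead on the fibres of the first projection $p_1$.
The failure of a horizontal map to commute with $\epsilon$ is measured by a morphism of sheaves on the tube of the diagonal.
This morphism vanishes at the points of the diagonal, by Taylor's formula and Krull's intersection theorem.
Each fibre of $p_1$ is an open polydisc that meets the diagonal, and the vanishing propagates along it.
There is no induction, no extension group, and no appeal to the coherent case.
Constructibility plays no role either, and we obtain an equivalence
$$
\mathrm{Isoc}^\dagger(X/O) \simeq \mathrm{MIC}^\dagger(X,V/O)
$$
for \emph{all} isocrystals, a statement that we have not found in the literature.

The idea of viewing the tube of the diagonal as a family of polydiscs, on which functions are determined by their expansions, is Berthelot's, and it underlies the coherent case.
What we add is that, on a single fibre of a Berkovich space, analytic continuation is valid with coefficients in an arbitrary module.
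We use no result from \cite{LeStum16}.
Like that article, we start from the description of isocrystals by stratifications (theorem \ref{descent} below), which involves neither connections nor constructibility.
Everything else that we quote is a general fact about smooth or proper morphisms, or about noetherian local rings.

In the first section, we recall the definitions and the geometry of the situation.
In the second one, we prove the principle of analytic continuation.
The theorem is derived in the last section.

\section*{Notations and conventions}

We fix a field $K$ of characteristic zero, complete for a non trivial ultrametric absolute value, and write $\mathcal V$ for its valuation ring and $k$ for its residue field.

Our conventions are those of \cite{LeStum16}.
Algebraic varieties over $k$ and formal schemes over $\mathcal V$ have locally finite coverings by affine pieces of (topologically) finite presentation.
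Analytic varieties are strictly $K$-analytic Berkovich spaces, and sheaves are taken for their ordinary topology.
An analytic variety is \emph{good} if each point has an affinoid neighborhood.
Its structural sheaf is then coherent and its local rings are noetherian (\cite{Berkovich93}).

By \emph{Krull's theorem}, we mean that $\bigcap_n J^nN = 0$ whenever $N$ is a finitely generated module over a noetherian local ring and $J$ is a proper ideal.

\section{Geometric realizations} \label{geometry}

Nothing in this section is new.

An \emph{overconvergent variety} $(X,V)$ consists of a locally closed embedding $X \hookrightarrow P$ of an algebraic variety into a formal scheme and a morphism of analytic varieties $V \to P_K$.
Its \emph{tube} $\tube XV$ is the set of points of $V$ that specialize into $X$.
We endow it with the sheaf of rings $i_X^{-1}\mathcal O_V$, where $i_X : \tube XV \hookrightarrow V$ is the inclusion.
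A morphism $u : (X',V') \to (X,V)$ induces a morphism of ringed spaces on the tubes, and $u^\dagger$ denotes the corresponding pull back of modules.
As in the theorem of \cite{LeStum16}, overconvergent varieties are assumed to be good in a neighborhood of their tube.

Let $(C,O)$ be an overconvergent variety and $X$ an algebraic variety over $C$.
The objects of the overconvergent site of $X/O$ are the overconvergent varieties $(X',V')$ over $(C,O)$ equipped with a $C$-morphism $X' \to X$ (see \cite{LeStum11}).
A module $E$ on this site amounts to a family of $i_{X'}^{-1}\mathcal O_{V'}$-modules $E_{V'}$, its \emph{realizations}, together with compatible transition maps $u^\dagger E_{V'} \to E_{V''}$.
It is an \emph{isocrystal} if these maps are bijective, and isocrystals form a category $\mathrm{Isoc}^\dagger(X/O)$.

\begin{dfn} \label{real}
A \emph{geometric realization} of $X/O$ is a commutative diagram
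$$
\xymatrix{X \ar@{^{(}->}[r] \ar[d] & P \ar[d] & P_{K} \ar[l] \ar[d] & V \ar[l] \ar[d] \\ C \ar@{^{(}->}[r] & S & S_{K} \ar[l] & O \ar[l]}
$$
in which $P \to S$ is proper and smooth around $X$, and $V$ is a neighborhood of the tube of $X$ in $P_K \times_{S_K} O$.
\end{dfn}

We fix such a realization.
Replacing $O$ and $V$ by open neighborhoods of the tubes changes nothing, and we may thus assume that \emph{$O$ and $V$ are good and $V$ is smooth over $O$}.
Let us recall why (see section 2 of \cite{LeStum06}).
At the points of the tube of $X$, the map $P_K \to S_K$ is quasi-smooth because $P$ is smooth around $X$, and it has no boundary because $P$ is proper around $X$ (a consequence of theorem 4.1 of \cite{Temkin00}).
Both properties are open and survive the base change to $O$.
Finally, a variety without boundary over a good one is good, and a quasi-smooth morphism without boundary between good varieties is smooth (section 5.4 of \cite{Ducros18}).

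We set $W := V \times_O V$ and embed $X$ diagonally into $P \times_S P$.
This gives an overconvergent variety $(X,W)$, with projections $p_1, p_2 : (X,W) \to (X,V)$ and diagonal $\delta : (X,V) \to (X,W)$.
Note that $W$ is good and that $p_1 : W \to V$ is smooth.
An \emph{overconvergent stratification} on an $i_X^{-1}\mathcal O_V$-module $\mathcal F$ is an isomorphism $\epsilon : p_2^\dagger \mathcal F \simeq p_1^\dagger \mathcal F$ on $\tube XW$ that satisfies $\delta^\dagger \epsilon = \mathrm{Id}$ and the cocycle condition on the triple product.
With the linear maps that commute with $\epsilon$ as morphisms, we get a category $\mathrm{Strat}^\dagger(X,V/O)$.

The following expresses descent along the covering $(X,V) \to X/O$ (see corollary 2.5.12 and propositions 3.3.8, 3.5.3, 3.5.5 and 3.5.8 of \cite{LeStum11}).

\begin{thm}[Le Stum] \label{descent}
The functor $E \mapsto E_V$ is an equivalence
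$$
\mathrm{Isoc}^\dagger(X/O) \simeq \mathrm{Strat}^\dagger(X,V/O).
$$
An isocrystal $E$ is locally finitely presented if and only if $E_V$ is coherent.
\end{thm}

Restricting $\epsilon$ to the first infinitesimal neighborhood of the diagonal yields an integrable connection on $\mathcal F$ relative to $O$.
A connection obtained in this way is said to be \emph{overconvergent}.
We write $\mathrm{MIC}^\dagger(X,V/O)$ for the category of modules with an overconvergent connection and \emph{all} horizontal linear maps.

The connection determines $\epsilon$ to any finite order along the diagonal.
More precisely, let $x \in \tube XV$, let $A := \mathcal O_{V,x}$, view $B := \mathcal O_{W,\delta(x)}$ as an $A$-algebra through $p_1$, and let $I$ be the kernel of $\delta^* : B \to A$.
Choose \'etale coordinates $t_1, \ldots, t_d$ for $V$ over $O$ near $x$ and set $\tau_i := p_2^*t_i - p_1^*t_i$.
Then $B/I^{n+1}$ is a free $A$-module on the monomials $\tau^\nu$ with $|\nu| \leq n$, and for $s \in \mathcal F_x$ we have \emph{Taylor's formula}
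\begin{equation} \label{taylor}
\epsilon(p_2^\dagger s) \equiv \sum_{|\nu| \leq n} \frac{\tau^\nu}{\nu!} \otimes \partial^\nu s \mod I^{n+1}(B \otimes_A \mathcal F_x),
\end{equation}
where $\partial_i$ is the action of $\partial/\partial t_i$ through the connection.
This holds for any module (see section 2 of \cite{BerthelotOgus78}).
Indeed, if $\theta_\nu(s)$ denotes the coefficient of $\tau^\nu$ in the left hand side, then $\theta_0 = \mathrm{Id}$, the $\theta_\nu$ with $|\nu| = 1$ are the $\partial_i$, and the cocycle condition reads $\theta_\mu \theta_\nu = \binom{\mu + \nu}{\nu}\theta_{\mu+\nu}$.

We will also need the pointwise form of Berthelot's weak fibration theorem.
We include the usual proof (compare proposition 2.7 of \cite{LeStum06}).

\begin{lem} \label{disc}
If $x \in \tube XV$, then $D_x := p_1^{-1}(x) \cap \tube XW$ is homeomorphic to an open polydisc over the completed residue field $L$ of $x$.
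In particular, it is connected.
\end{lem}

\begin{proof}
Let $L^\circ$ be the valuation ring of $L$.
The point $x$ defines a morphism $\mathrm{Spf}\, L^\circ \to P$, and hence a section of $P' := \mathrm{Spf}\, L^\circ \times_S P$ over $L^\circ$.
This section reduces to a rational point $a$ of the special fibre, and $\{a\}$ is the inverse image of $X$ under $P' \to P \times_S P$.
The fibre $p_1^{-1}(x)$ is homeomorphic to $\mathcal M(L) \times_O V$, which is open in the generic fibre of $P'$.
It contains the whole tube of $a$, because $V$ contains the whole tube of $X$ in $P_K \times_{S_K} O$.
Therefore $D_x$ is the tube of $a$ in $P'$.
Since $P'$ is smooth at the rational point $a$, some neighborhood of $a$ has an \'etale map to a formal affine space that sends $a$ to the origin.
Such a map identifies the tube of $a$ with the tube of the origin (lemma 4.4 of \cite{Berkovich99}), which is the open unit polydisc.
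\end{proof}

\section{Analytic continuation}

In this section, $p : W \to V$ is any smooth morphism of good analytic varieties.
We fix $x \in V$ and write $A := \mathcal O_{V,x}$ and $\mathfrak m$ for its maximal ideal.

As in algebraic geometry, smoothness implies that, for each $y \in p^{-1}(x)$, the local homomorphism $A \to \mathcal O_{W,y}$ is flat with regular fibres (theorem 5.5.3 of \cite{Ducros18}).
We only retain that \emph{$\mathcal O_{W,y}$ is flat over $A$ and $\mathcal O_{W,y}/\mathfrak m\mathcal O_{W,y}$ is a domain}.

\begin{prop} \label{cont}
Let $D$ be a connected subset of $p^{-1}(x)$, $\mathcal B$ the restriction of the sheaf $\mathcal O_W$ to $D$, and $M$ any $A$-module.
If a section $\sigma \in \Gamma(D, \mathcal B \otimes_A M)$ has zero germ at some point of $D$, then $\sigma = 0$.
\end{prop}

\begin{proof}
The set where the germ of $\sigma$ vanishes is open, so it is enough to show that its complement is open too.
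Let $y \in D$ be such that $\sigma_y \neq 0$ and write $B := \mathcal O_{W,y}$.

We first replace $\sigma$ with a function.
By flatness, $\mathcal B \otimes_A N$ is a subsheaf of $\mathcal B \otimes_A M$ for each submodule $N \subset M$.
Choose a finitely generated $N$ with $\sigma_y \in B \otimes_A N$.
By Krull's theorem, there is a largest $n$ such that $\sigma_y$ belongs to $\mathfrak m^n(B \otimes_A N) = B \otimes_A \mathfrak m^nN$.
After replacing $N$ with $\mathfrak m^nN$, the image of $\sigma_y$ in $B \otimes_A (N/\mathfrak mN)$ is not zero.
Taking a suitable coordinate on the vector space $N/\mathfrak mN$, we get an $A$-linear map $\ell : N \to A/\mathfrak m$ with $(1 \otimes \ell)(\sigma_y) \neq 0$.
In a neighborhood of $y$ in $D$, the section $\sigma$ lies in $\mathcal B \otimes_A N$, and
$$
f := (1 \otimes \ell)(\sigma)
$$
is a section of $\mathcal B/\mathfrak m\mathcal B$ with $f_y \neq 0$.
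It suffices to prove that $f_z \neq 0$ for all $z \in D$ close to $y$.

Shrinking $V$, we may assume that $\mathfrak m$ is generated by finitely many global functions.
Their pull backs define a closed analytic subvariety $W'$ of $W$ that contains $D$, and $\mathcal B/\mathfrak m\mathcal B$ is the restriction of $\mathcal O_{W'}$ to $D$.
Near $y$, the section $f$ thus comes from a function $g$ on an open neighborhood of $y$ in $W'$.
The kernel of multiplication by $g$ is a coherent sheaf, and its stalk at $y$ is zero because $\mathcal O_{W',y} = B/\mathfrak mB$ is a domain.
This kernel therefore vanishes in a neighborhood of $y$, and $g_z \neq 0$ at each point $z$ of that neighborhood.
\end{proof}

\section{Horizontal maps and constructibility}

We return to the geometric realization of section \ref{geometry}.

\begin{prop} \label{full}
Let $\mathcal F$ and $\mathcal G$ be any two $i_X^{-1}\mathcal O_V$-modules with overconvergent stratifications $\epsilon_{\mathcal F}$ and $\epsilon_{\mathcal G}$.
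Then every horizontal linear map $\varphi : \mathcal F \to \mathcal G$ commutes with these stratifications.
\end{prop}

\begin{proof}
We have to show that
$$
h := \epsilon_{\mathcal G} \circ p_2^\dagger \varphi \circ \epsilon_{\mathcal F}^{-1} - p_1^\dagger \varphi \ : \ p_1^\dagger \mathcal F \to p_1^\dagger \mathcal G
$$
is zero on each stalk.
Since the fibres $D_x$ cover $\tube XW$, we may fix $x \in \tube XV$ and consider only the points of $D_x$.
We use the notations $A$, $B$ and $I$ of formula \eqref{taylor} and set $M := \mathcal G_x$.

We start with the point $\delta(x) \in D_x$.
The elements $\epsilon_{\mathcal F}(p_2^\dagger s)$ with $s \in \mathcal F_x$ generate the $B$-module $B \otimes_A \mathcal F_x$.
As $\varphi$ commutes with the $\partial_i$, formula \eqref{taylor} shows that $h$ sends them into $\bigcap_n I^n(B \otimes_A M)$.
This intersection is zero.
Indeed, any element $\sigma$ of it belongs to $B \otimes_A N$ for some finitely generated $N \subset M$.
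Since $B/I^n$ is free over $A$, the map $(B/I^n) \otimes_A N \to (B/I^n) \otimes_A M$ is injective.
Hence $\sigma \in I^n(B \otimes_A N)$ for all $n$, and $\sigma = 0$ by Krull's theorem.
Thus $h_{\delta(x)} = 0$.

Now let $\mathcal B$ be the restriction of $\mathcal O_W$ to $D_x$.
Since $p_1$ is constant on $D_x$, the restriction of $h$ to $D_x$ is a $\mathcal B$-linear map
$$
\mathcal B \otimes_A \mathcal F_x \to \mathcal B \otimes_A M.
$$
If $s \in \mathcal F_x$, then $h(1 \otimes s)$ is a section over the whole of $D_x$ whose germ at $\delta(x)$ is zero.
It vanishes by lemma \ref{disc} and proposition \ref{cont}.
The sections $1 \otimes s$ generate every stalk of $\mathcal B \otimes_A \mathcal F_x$, so $h$ is zero at each point of $D_x$.
\end{proof}

Applied to the identity map, the proposition shows that an overconvergent connection comes from a unique overconvergent stratification.

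It only remains to bring in the finiteness conditions of \cite{LeStum16}.

\begin{dfn}
An isocrystal $E$ on $X/O$ (resp.\ an $i_X^{-1}\mathcal O_V$-module $\mathcal F$) is \emph{constructible} if $X$ has a locally finite covering by locally closed subvarieties $Y$ for which the restriction of $E$ to $Y/O$ is locally finitely presented (resp.\ the restriction of $\mathcal F$ to $\tube YV$ is a coherent $i_Y^{-1}\mathcal O_V$-module).
\end{dfn}

The index $\mathrm{cons}$ denotes the corresponding full subcategories.

\begin{thm} \label{main}
Let $K$ be of characteristic zero, $(C,O)$ a good overconvergent variety, $X$ an algebraic variety over $C$, and $V$ a geometric realization of $X/O$ as in definition \ref{real}.
Then $E \mapsto E_V$ is an equivalence
$$
\mathrm{Isoc}^\dagger(X/O) \simeq \mathrm{MIC}^\dagger(X,V/O),
$$
and it restricts to an equivalence
$$
\mathrm{Isoc}^\dagger_{\mathrm{cons}}(X/O) \simeq \mathrm{MIC}^\dagger_{\mathrm{cons}}(X,V/O).
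$$
\end{thm}

\begin{proof}
The functor $\mathrm{Strat}^\dagger(X,V/O) \to \mathrm{MIC}^\dagger(X,V/O)$ is faithful and essentially surjective by definition, and it is full by proposition \ref{full}.
Together with theorem \ref{descent}, this gives the first equivalence.

Let $E$ be an isocrystal on $X/O$ and $Y$ a locally closed subvariety of $X$.
Then $V$ is also a geometric realization of $Y/O$.
Since the transition map along $(Y,V) \to (X,V)$ is bijective, the realization of $E_{|Y}$ on $(Y,V)$ is the restriction of $E_V$ to $\tube YV$.
By the last assertion of theorem \ref{descent}, applied to $Y$, this restriction is coherent if and only if $E_{|Y}$ is locally finitely presented.
Hence $E$ is constructible if and only if $E_V$ is, and the second equivalence follows.
\end{proof}

Let us finally point out a shortcut for the reader who is willing to quote the coherent case, as is done in \cite{LeStum16}, and who only wants the constructible statement.
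Choose a covering of $X$ by locally closed subvarieties $Y$ over which both $\mathcal F$ and $\mathcal G$ are coherent.
The coherent case says that the map $h$ above vanishes on each $\tube YW$.
These subsets cover $\tube XW$, so all the stalks of $h$ are zero.
We have preferred the argument by analytic continuation, because it proves the coherent case at the same time.

\end{document}
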